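\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathfrak M}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fl}{\mathit{Fl}}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
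\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Orthogonal sheaves on surfaces, discrete torsion, and twisted Heisenberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W.~Wang showed that the $K$-groups of equivariant Clifford supermodules on the powers of a space form the Fock space of a twisted Heisenberg algebra, and he asked for a Hilbert scheme version of this picture. We give one. For a smooth surface $S$, let $\M_n$ be the stack of sheaves of length $n$ with a nondegenerate symmetric form. We define a canonical subspace $\HH_n(S)$ of its Borel--Moore homology, prove a G\"ottsche formula for it in which only odd parts occur, and show that $\bigoplus_n\HH_n(S)$ is the twisted Fock space. When $S$ is a K3 surface, an abelian surface or the plane, $\HH_n(S)$ is the cohomology ring of $\M_n$ modulo the annihilator of the fundamental class. We prove that this ring is isomorphic, compatibly with the Heisenberg operators, to the orbifold cohomology ring of the symmetric product with discrete torsion. For the plane this gives a geometric realization of the even center of the spin symmetric group algebra.
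\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex surface. By the work of G\"ottsche, Nakajima and Grojnowski \cite{Go,Na,Gr}, the cohomology groups of the Hilbert schemes $S^{[n]}$ add up to the Fock space of a Heisenberg algebra modeled on $H^*(S)$. The orbifolds $[S^n/S_n]$ give the same Fock space, cf.\ \cite{VW,QW}. When $S$ is the plane, a K3 surface or an abelian surface, the two pictures even agree as rings, by theorems of Lehn--Sorger, Vasserot and Fantechi--G\"ottsche \cite{LS1,LS2,Va,FG}.

The orbifold picture has a spin counterpart, which goes back to Dijkgraaf's study \cite{Di} of symmetric products with discrete torsion. Wang \cite{W} replaced equivariant bundles by equivariant Clifford supermodules, or equivalently by spin superbundles for Schur's double cover of $S_n$. He proved that the resulting $K$-groups form the Fock space of a twisted Heisenberg algebra, whose modes are indexed by the odd positive integers. In the introduction to \cite{W} he singled out the problem of finding a Hilbert scheme version of this picture. The purpose of this paper is to solve that problem.

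A resolution of the symmetric product $S^{(n)}$ cannot be the answer. Any resolution has an exceptional divisor over the locus where two points collide, and this divisor contributes a mode of length two. We use a stack instead. Let $\M_n=\M_n(S)$ parametrize sheaves of length $n$ on $S$ with a nondegenerate symmetric form. For the plane,
$$
\M_n(\C^2)=\big[\{(X,Y)\mid X=X^t,\ Y=Y^t,\ XY=YX\}\,/\,O_n\big].
$$
Like the Hilbert scheme, $\M_n$ has dimension $2n$, maps to $S^{(n)}$, and carries a tautological bundle of rank $n$. The first Pontryagin class of this bundle acts on the perverse cohomology sheaves of the Borel--Moore complex of $\M_n$ over $S^{(n)}$. Its kernel defines a finite-dimensional subspace $\HH_n(S)\subset H^{\BM}_*(\M_n)$.

Our first main result (Theorems~\ref{th_decomp} and \ref{th_heis}) holds for every smooth quasi-projective surface. The kernel is the sum of the intersection complexes of those strata of $S^{(n)}$ in which all multiplicities are odd. Consequently
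\begin{equation}\label{eq_goettsche}
\sum_{n,j}\dim\HH^j_n(S)\,v^jq^n=\prod_{r\ \mathrm{odd}}\ \prod_{d=0}^4\big(1-(-1)^dv^{2r-2+d}q^r\big)^{-(-1)^db_d(S)},
\end{equation}
and $\bigoplus_n\HH_n(S)$ is the irreducible Fock space of Wang's twisted Heisenberg algebra.

Our second main result (Theorem~\ref{th_ring}) is the spin analog of the theorems of Lehn--Sorger and Vasserot. If $S$ is a K3 surface, an abelian surface or the plane, then $\HH_n(S)=H^*(\M_n)\cap[\M_n]$, and
$$
H^*(\M_n)/\operatorname{Ann}[\M_n]\ \cong\ R_n(S)
$$
as graded rings. Here $R_n(S)$ is the orbifold cohomology ring of $[S^n/S_n]$ with discrete torsion, taken over the even permutations; for projective $S$ its complexification is additively Wang's $K$-group. The isomorphism sends tautological classes to explicit polynomials in the odd Jucys--Murphy elements, and it respects the Heisenberg operators. For the plane we obtain the graded even center of the spin symmetric group algebra, which was studied by Tysse and Wang \cite{TW}.

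The link between the two sides is a localization formula (Theorem~\ref{th_loc}). Equivariant integrals over $\M_n(\C^2)$ reduce to sums over $\mathfrak{sl}_2$-triples with symmetric nilpotent elements. Only the triples whose Jordan type is a strict partition contribute, and their weights are given by Schur's formula for the degrees of the spin characters.

Stacks of self-dual sheaves and Hall algebra actions on their homology were studied by DeHority and Latyntsev \cite{DL}. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} defined BPS cohomology for a wide class of symplectic stacks. We expect that $\HH_n(S)$ is the BPS cohomology of $\M_n$ when $S$ is symplectic, but we neither prove nor use this. For sheaves without a form, and for preprojective algebras, the generation of BPS cohomology by tautological classes is proved in \cite{DHKSV,DH}. In gauge theory $\M_n(\C^2)$ is the ADHM stack for the group $Sp(0)$. Twisted bosons are expected in the counting of symplectic instantons \cite{KMST}, and related contour integrals were expanded over partitions in \cite{NZ}. Our proof of the decomposition theorem uses hyperbolic restriction in the manner of \cite{MV,BFN}, and its statement is modeled on \cite{GS}. The Jucys--Murphy classes below are spin versions of those in \cite{QW}. We note that our Heisenberg operators are morphisms of perverse sheaves; we do not construct Hecke correspondences which induce them.

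The paper is organized as follows. In Sect.~\ref{sec_orb} we define the ring $R_n(S)$ and find generators for it. In Sect.~\ref{sec_stack} we introduce $\M_n$ and an integral over it. In Sect.~\ref{sec_loc} we prove the localization formula and compute all tautological intersection numbers. In Sect.~\ref{sec_decomp} we prove the decomposition theorem and construct the twisted Heisenberg algebra. In Sect.~\ref{sec_ring} we establish the ring isomorphism. The Appendix proves a universality statement used in Sect.~\ref{sec_loc}.

Throughout, surfaces are smooth and quasi-projective over $\C$, and cohomology has rational coefficients.

\section{The spin group algebra and the twisted orbifold ring}\label{sec_orb}

\subsection{The spin group algebra}

For a partition $\la$ of $n$ we write $\ell(\la)$ for its length and $m_r$ for the number of parts equal to $r$, and we put $a(\la)=n-\ell(\la)$. Let $\OP_n$ and $\SP_n$ be the sets of partitions of $n$ into odd parts and into distinct parts. For $g\in S_n$ of cycle type $\la$, the number $|g|=a(\la)$ is the \emph{age} of $g$.

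Let $\TT_n$ be the $\Q$-superalgebra with odd generators $t_1,\dots,t_{n-1}$ and relations
$$
t_i^2=1,\qquad (t_it_{i+1})^3=1,\qquad t_it_j=-t_jt_i\quad(|i-j|>1).
$$
(The convention $t_i^2=-1$ of \cite{W} gives an isomorphic even part.) This is a twisted group algebra $\bigoplus_{g\in S_n}\TT_g$, on which $S_n$ acts by conjugation. There are elements $[i,j]=-[j,i]$ of $\TT_{(ij)}$ with square $1$, and $\sigma\in S_n$ sends $[i,j]$ to $\operatorname{sgn}(\sigma)[\sigma i,\sigma j]$. The odd Jucys--Murphy elements are $J_j=\sum_{i<j}[i,j]$.

We use the following results of Schur, Nazarov and Sergeev, cf.\ \cite{Naz,Se} and \cite[Part II]{Kl}. The superalgebra $\TT_n\otimes\C$ is a product of simple superalgebras indexed by $\la\in\SP_n$, of dimensions $2^{n-\ell(\la)}g_\la^2$, where
$$
g_\la=\frac{n!}{\prod_i\la_i!}\prod_{i<j}\frac{\la_i-\la_j}{\la_i+\la_j}.
$$
An element $z$ of the even center $\mathcal Z_n$ acts on the factor $\la$ by a scalar $z(\la)$. Hence the coefficient of $1$ in $z$ is
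\begin{equation}\label{eq_trace}
\frac1{n!}\sum_{\la\in\SP_n}2^{n-\ell(\la)}g_\la^2\,z(\la).
\end{equation}
A symmetric polynomial in $J_1^2,\dots,J_n^2$ lies in $\mathcal Z_n$. It acts on the factor $\la$ by its value at the $n$ numbers $c(c+1)/2$, where $0\le c<\la_i$ and $1\le i\le\ell(\la)$.

\subsection{The ring $R_n(S)$}

Let $S$ have trivial canonical bundle, and put $e=c_2(S)$. We recall the associative algebra $\bigoplus_gH^{*-2|g|}((S^n)^g)$ of \cite{FG,LS2}. To multiply classes in the sectors $g$ and $h$, restrict them to the common fixed locus, which has one factor $S$ for each orbit $O$ of $\langle g,h\rangle$. On that factor multiply by
$$
e^{(|O|+2-c_g-c_h-c_{gh})/2},
$$
where $c_g$ is the number of cycles of $g$ in $O$. Then push forward to $(S^n)^{gh}$. Twisting by discrete torsion \cite{Ru} means tensoring the sector $g$ with $\TT_g$. We put
$$
R_n(S)=\Big(\bigoplus_{g\ \mathrm{even}}H^{*-2|g|}\big((S^n)^g\big)\otimes\TT_g\Big)^{S_n}.
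$$

If an even permutation $g$ has a cycle of even length, this cycle acts trivially on $(S^n)^g$ and by $-1$ on $\TT_g$, so $g$ does not contribute. If all cycles of $g$ are odd, its centralizer acts trivially on $\TT_g$. For $r$ odd, the products $[i_1,i_r][i_2,i_r]\cdots[i_{r-1},i_r]$ with distinct letters form one $S_n$-orbit, which contains exactly one lift of each $r$-cycle. These lifts give an identification
\begin{equation}\label{eq_sectors}
R_n(S)=\bigoplus_{\la\in\OP_n}H^{*-2a(\la)}(S^{(\la)}),\qquad S^{(\la)}=\prod_rS^{(m_r)}.
\end{equation}
We write $R_n^{\le d}$ and $R_n^{<d}$ for the sums of the sectors of age $\le d$ and $<d$.

Suppose that $S$ is projective. By \cite[Theorem 5.2 and Appendix]{W}, the complexification of \eqref{eq_sectors} is the complexified $K$-group of spin superbundles on $S^n$. Let $\int_{\rm orb}$ be $1/n!$ times the integral over $S^n$ of the component in the identity sector. The pairing $\int_{\rm orb}xy$ is nondegenerate by Poincar\'e duality, and the summands of \eqref{eq_sectors} are orthogonal to each other.

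The same definitions apply equivariantly. Let $T=\C^*$ act on $\C^2$ with weights $\ep$ and $-\ep$, so that $e=-\ep^2$. The unit classes of the sectors multiply by the rule $1_g1_h=e^{(|g|+|h|-|gh|)/2}1_{gh}$. Thus the equivariant ring $R^T_n(\C^2)$ is free over $\Q[\ep]$, and the substitution $1_g\mapsto e^{|g|/2}$ embeds it in $\mathcal Z_n[\ep]$. Its reduction modulo $\ep$ is $R_n(\C^2)=\operatorname{gr}\mathcal Z_n$, the associated graded ring for the age filtration.

We will test identities on the disjoint union $\mathbb A_s$ of $s$ planes, with the torus $(\C^*)^s$ acting on the $\alpha$-th plane with weights $\pm\ep_\alpha$. Put $e_\alpha=-\ep_\alpha^2$. The components of $\mathbb A_s^k$ correspond to colorings of $\{1,\dots,k\}$ by $s$ colors. A \emph{diagonal polynomial} is a rational polynomial in the classes $\Delta_{ij}$ of the diagonals and the pullbacks of $e$ from the $k$ factors.

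\begin{lemma}\label{lem_test}
A diagonal polynomial which vanishes in the equivariant cohomology of $\mathbb A_k^k$ vanishes in $H^*(S^k)$ for every $S$ with trivial canonical bundle.
\end{lemma}

\begin{proof}
Transversality and the self-intersection formula reduce the polynomial, for all surfaces at once, to the form $\sum_\varpi\Delta_\varpi f_\varpi$. Here $\varpi$ runs over the set partitions of $\{1,\dots,k\}$, and $f_\varpi$ is a polynomial in one class $e$ for each block. Suppose that some $f_\varpi$ is nonzero, and choose a finest such $\varpi$. On a component whose color classes are the blocks of $\varpi$, only the term $\varpi$ survives. It is nonzero, because the $e_\alpha$ are algebraically independent.
\end{proof}

\subsection{Jucys--Murphy classes}

Put $\xi_j=\sum_{i<j}1_{(ij)}\otimes[i,j]$. Define polynomials $\Psi_k(u,e)$, homogeneous of degree $k$, by
$$
\sum_{k\ge0}\Psi_k(u,e)=\frac{\cos\sqrt{u/2+e/16}}{\cos(\sqrt e/4)}.
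$$
The coefficient of $u^k$ in $\Psi_k$ is $(-1)^k/(2^k(2k)!)\ne0$. For $\g\in H^*(S)$, let $\g^{(j)}$ be its pullback from the $j$-th factor of the identity sector, and put
$$
O_k(\g)=\sum_{j=1}^n\g^{(j)}\,\Psi_k(\xi_j^2,e^{(j)}).
$$
This class is obtained by pairing $\g$ with $O_k=\sum_j\Delta_{0j}\Psi_k(\xi_j^2,e^{(j)})$ along an extra factor $S$, labeled $0$. Each sector component of a product of the $O_k$ is a diagonal polynomial which does not depend on $S$.

On the equivariant plane $\xi_j^2=eJ_j^2$. Since
$$
\sum_{c=0}^{r-1}\frac{\cosh((2c+1)\ep/4)}{\cosh(\ep/4)}=\frac{\sinh(r\ep/2)}{\sinh(\ep/2)},
$$
the central elements $O_k(1)$ have the eigenvalues
\begin{equation}\label{eq_eigen}
\sum_kO_k(1)(\la)=\sum_i\frac{\sinh(\la_i\ep/2)}{\sinh(\ep/2)}.
\end{equation}
On a component of $\mathbb A_s^{n+1}$ where $0$ has color $\beta$, the class $O_k$ is $e_\beta$ times the central element $O_k(1)$ formed from the letters of color $\beta$.

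We say that a monomial $O_{k_1}(\g_1)\cdots O_{k_m}(\g_m)$ has \emph{weight} $2\sum k_i$.

\begin{lemma}\label{lem_gen}
The classes $O_k(\g)$ lie in $R_n(S)$, and the monomials of weight $\le d$ span $R_n^{\le d}$. The same holds over $\Q[\ep]$ for $R_n^T(\C^2)$.
\end{lemma}

\begin{proof}
The description just given shows that $O_k$ is $S_n$-invariant on $\mathbb A_s$. By Lemma~\ref{lem_test} it is invariant on $S$. A monomial of weight $d$ clearly lies in $R_n^{\le d}$.

Let $K(\vec k,\vec\g)$ be the sum, over all tuples of disjoint cycles of lengths $2k_i+1$, of the product of their lifts, with $\g_i$ placed on the $i$-th cycle and $1$ on the other fixed points. Call $\sum(2k_i+1)$ its size. By \eqref{eq_sectors}, the classes $K(\vec k,\vec\g)$ with $2\sum k_i\le d$ span $R_n^{\le d}$.

Expand the monomial $\prod O_{k_i}(\g_i)$. Each term involves at most $\sum(2k_i+1)$ letters. The terms with exactly this many letters add up to a nonzero multiple of $K(\vec k,\vec\g)$, because each $(2k+1)$-cycle occurs once in $\sum_j\xi_j^{2k}$. The sum of the other terms is invariant, so it equals its average over $S_n$. It is therefore a combination of classes $K$ of smaller size and of age at most $2\sum k_i$. Induction on the size finishes the proof.
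\end{proof}

\section{Orthogonal sheaves on a surface}\label{sec_stack}

\subsection{The stack $\M_n$}

\begin{definition}
An \emph{orthogonal sheaf} of length $n$ on a surface $S$ is a coherent sheaf $F$ of length $n$, together with a nondegenerate symmetric form on $V=H^0(S,F)$ for which all functions defined near the support of $F$ are self-adjoint. We denote the stack of such sheaves by $\M_n=\M_n(S)$, and the support map by $\pi:\M_n\to S^{(n)}$.
\end{definition}

Put $G=O_n$. Let $\kk$ and $\pp$ be the spaces of skew and of symmetric $n\times n$ matrices, so that $\dim\pp-\dim\kk=n$. Choosing an orthonormal basis of $V$ gives $\M_n=[Q_n/G]$, with $Q_n$ affine over $S^{(n)}$. For an affine surface, $Q_n$ is the scheme of algebra homomorphisms from $\mathcal O(S)$ to matrices which take values in $\pp$. For the plane it is the zero scheme of
$$
\mu:\pp\oplus\pp\to\kk,\qquad\mu(X,Y)=[X,Y].
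$$
The $O_n$-invariants of tuples of symmetric matrices are generated by traces of words \cite{Pr}. Hence $Q_n/\!/G\to S^{(n)}$ is a closed immersion.

Two properties follow from the definition and from functional calculus.
\begin{itemize}
\item \emph{Locality.} For an analytic open set $U\subset S$, the stack $\pi^{-1}(U^{(n)})$ depends only on the complex manifold $U$. Likewise, $\M_n(S)\to S^{(n)}$ is \'etale locally isomorphic to $\M_n(\C^2)\to(\C^2)^{(n)}$.
\item \emph{Factorization.} The addition map $S^{(n')}\times S^{(n'')}\to S^{(n'+n'')}$ is \'etale on the locus of disjoint cycles. Over this locus, orthogonal direct sum identifies $\M_{n'}\times\M_{n''}$ with the pullback of $\M_{n'+n''}$.
\end{itemize}

Let $\mathfrak L_n\subset\M_n(\C^2)$ be the closed substack on which $X$ is nilpotent. Part (2) of the next lemma is known, cf.\ \cite{BPV}.

\begin{lemma}\label{lem_strata}
{\rm(1)} The Jordan type of $X$ stratifies $\mathfrak L_n$ by the partitions $\la$ of $n$. The stratum $\la$ has dimension $n$ and is a vector bundle over $BG_\la$. Here $G_\la$ has reductive part $\prod_rO(W_r)$ with $\dim W_r=m_r$, and $V=\bigoplus_rW_r\otimes\C^r$.

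{\rm(2)} For every surface, $\M_n$ is a reduced local complete intersection of pure dimension $2n$. The locus over $n$ distinct points is dense, and there $\pi$ is a gerbe with group $\{\pm1\}^n$.
\end{lemma}

\begin{proof}
Every Jordan type occurs in $\pp$, and similar symmetric matrices are orthogonally similar. This gives the orbits of $X$ and their stabilizers $G_\la$. The map $[X,\cdot\,]:\pp\to\kk$ is adjoint, up to sign, to the tangent map $\kk\to\pp$ of the orbit. So the matrices $Y$ which commute with $X$ form the conormal space to the orbit, and each stratum has dimension $\dim\pp$ in $Q_n$. This proves (1).

For (2) we may take $S=\C^2$. The characteristic polynomial of $X$ is a map $Q_n\to\C^n$ which is equivariant for scaling. By (1) all its fibers have dimension at most $\dim\pp$. Hence $\dim Q_n\le2\dim\pp-\dim\kk$, and $Q_n$ is a complete intersection. The locus where $X$ has a repeated eigenvalue has smaller dimension. Its complement is smooth, so $Q_n$ is reduced. The last assertion follows from factorization.
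\end{proof}

\subsection{Tautological classes and integration}

Let $\F$ be the universal sheaf on $\M_n\times S$. We write $V$ also for the tautological orthogonal bundle on $\M_n$. Let $\kappa_k$ be the component of degree $4k+4$ of $\ch(\F)\operatorname{td}(S)$, and put
$$
\tau_k(\g)=\mathrm{pr}_*(\kappa_k\,\g)\in H^{4k+\deg\g}(\M_n).
$$
By Riemann--Roch, $\tau_k(1)=\ch_{2k}(V)$. In particular
$$
p:=\tau_1(1)=\ch_2(V)
$$
is the first Pontryagin class. On the equivariant plane, the Koszul resolution shows that $\kappa_k$ restricts at the origin to $e\cdot\ch_{2k}(V)$.

The map $\pi$ is not proper. To integrate along it we add a flag, a device in the spirit of \cite{Ma}. Let $B\subset SO_n$ be a Borel subgroup with maximal torus $T_G$, let $\Fl=G/B$, and let $\chi$ be the Euler number of $\Fl$. Only finitely many subtori of $T_G$ are identity components of intersections of kernels of weights of $\pp$. Fix an ample linearization $\theta$ on $\Fl$ whose weight is nontrivial on each of these subtori of positive dimension. Put
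$$
Z_n=[(Q_n\times\Fl)^{ss}/G],
$$
where semistability is taken relative to $S^{(n)}$.

All stabilizers on $Z_n$ are finite. Indeed, the stabilizer of a point with closed orbit in the semistable locus is reductive and is conjugate into $B$. Its identity component is therefore conjugate to one of the above subtori, and $\theta$ must be trivial on it. Thus $Z_n$ is a Deligne--Mumford stack, proper over $S^{(n)}$. The projection $\rho:Z_n\to\M_n$ is smooth. We define a map of degree zero
$$
\pi_\natural:H^{\BM}_*(\M_n)\to H^{\BM}_*(S^{(n)}),\qquad
\pi_\natural\alpha=\chi^{-1}(\pi\rho)_*\big(\mathrm{eu}(T_\rho)\cap\rho^*\alpha\big),
$$
where $\mathrm{eu}$ denotes the Euler class. For projective $S$ we put $\int\alpha=\deg\pi_\natural\alpha$. For $\mathbb A_s$ we define $\int\alpha$ by equivariant localization on $\mathbb A_s^{(n)}$.

\section{A localization formula}\label{sec_loc}

\subsection{Equivariant integrals}

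The components of $\M_n(\mathbb A_s)$ are the products $\M_{\vec n}=\prod_\alpha\M_{n_\alpha}(\C^2)$ with $\sum n_\alpha=n$. An equivariant class $f$ on $\M_{\vec n}$ is a polynomial in the $\ep_\alpha$ and the Chern characters of the bundles $V_\alpha$. For a tuple $\vec\la$ of partitions $\la^\alpha$ of the $n_\alpha$, let $f(\vec\la)$ be its value at
\begin{equation}\label{eq_value}
\ch(V_\alpha)=\sum_i\frac{\sinh(\la_i^\alpha\ep_\alpha/2)}{\sinh(\ep_\alpha/2)}.
\end{equation}

\begin{theorem}\label{th_loc}
We have
$$
\int f\cap[\M_{\vec n}]=\sum_{\la^\alpha\in\SP_{n_\alpha}}f(\vec\la)\ \prod_\alpha\frac{2^{-\ell(\la^\alpha)}\,g_{\la^\alpha}^2}{(n_\alpha!)^2\,e_\alpha^{\,n_\alpha}}.
$$
\end{theorem}

\begin{proof}
We may restrict to a subgroup $\C^*$ for which the $\ep_\alpha$ are nonzero integers. Put $K=\prod O_{n_\alpha}$, let $\kk$ now denote its Lie algebra, and let $N$ be the space of tuples $(X_\alpha,Y_\alpha)$ of symmetric matrices. The relevant part of $Z_n$ is the zero locus of the regular section $\mu$ of the bundle $\kk$ on the smooth Deligne--Mumford stack $[(N\times\Fl)^{ss}/K]$.

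The fixed locus of $\C^*$ on this smooth stack is a disjoint union over the conjugacy classes of rational cocharacters $a\in\kk$. Its pieces are $[(N_a\times\Fl^a)^{ss}/K_a]$, where $K_a$ is the centralizer of $a$, and $N_a\subset N$ is defined by
$$
[a,X_\alpha]=\ep_\alpha X_\alpha,\qquad[a,Y_\alpha]=-\ep_\alpha Y_\alpha.
$$
By the localization formula \cite{GP}, the piece $a$ contributes the integral of
\begin{equation}\label{eq_integrand}
\chi^{-1}\,f\cdot\mathrm{eu}(T_{\Fl^a})\cdot\frac{\mathrm{eu}(\kk/\kk_a)^2}{\mathrm{eu}(N/N_a)}
\end{equation}
against the localized Euler class of the section $\mu$ of $\kk_a$.

The element $a$ is an invariant section of $\kk_a$, so we may deform $\mu$ to $\mu-\sigma a$ with $\sigma\in\C$. The zero loci form a proper family over $\C$. To see this, note that $\{\mu=\sigma a\}\subset N_a\times\C$ is a weighted cone, whose $K_a$-invariant functions are generated by $\sigma$ and by traces of words in $a$ and the $X_\alpha,Y_\alpha$. At $\sigma=0$ the $X_\alpha,Y_\alpha$ commute and are nilpotent, so all these traces of positive degree in $X_\alpha,Y_\alpha$ vanish. By the graded Nakayama lemma the affine quotient of the cone is finite over $\C$. Hence we may compute the integral at $\sigma=1$.

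The equation $\mu=a$ says that $X_\alpha$, $2Y_\alpha/\ep_\alpha$ and $2a_\alpha/\ep_\alpha$ form an $\mathfrak{sl}_2$-triple. An irreducible $\mathfrak{sl}_2$-module has, up to a scalar, a unique bilinear form for which the two nilpotent generators are self-adjoint, and this form is symmetric and nondegenerate. So $V_\alpha=\bigoplus_rW_{\alpha,r}\otimes\C^r$ with orthogonal multiplicity spaces. It follows that the elements $a$ for which $\{\mu=a\}$ is nonempty correspond to tuples of partitions $\vec\la$, and that $\{\mu=a\}$ is one $K_a$-orbit with stabilizer $C=\prod O(W_{\alpha,r})$. The value of $f$ at $a$ is $f(\vec\la)$.

The tangent complex $\kk_a\to N_a\to\kk_a$ at a point of this orbit is a direct summand of the analogous complex for general linear groups. By $\mathfrak{sl}_2$-theory it is exact in the middle, with cohomology $\operatorname{Lie}C$ at both ends. So the zero locus is smooth with excess bundle $\operatorname{Lie}C$. If $C$ has positive dimension, this bundle has a zero weight, its Euler class vanishes, and there is no contribution.

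There remain the tuples of strict partitions. Then $C$ is finite, of order $\prod2^{\ell(\la^\alpha)}$. The $K$-orbit of $(X_\alpha,Y_\alpha)$ is closed, since the representation is semisimple. So all flags are stable, and the zero locus is $[\Fl^a/C]$. The Euler number of $\Fl^a$ is $\chi$. Hence the contribution is $f(\vec\la)/|C|$ times the last factor of \eqref{eq_integrand}.

That factor is a product over $\alpha$, and we compute it for one plane. Let $w$ be the character of weight $\ep$, and let $\C^*$ act on $\pp$ and $\kk$ through $a$. The factor is $1/\mathrm{eu}(U+U^\vee)$, where $U=w\pp-\kk$. Write $V=\bigoplus V_i$ with $V_i$ irreducible of dimension $\la_i$.

The module $\operatorname{End}V_i$ has one summand of spin $k$ for each $0\le k<\la_i$. Its highest vector $X^k$ lies in $\pp$, and its weight spaces lie alternately in $\pp$ and $\kk$. So this summand contributes $w^{k+1}$ to $U$. For $i<j$, each of $\pp$ and $\kk$ contains one copy of $\operatorname{Hom}(V_i,V_j)$. The spins there run from $(\la_i-\la_j)/2$ to $(\la_i+\la_j)/2-1$, and spin $k$ contributes $w^{k+1}-w^{-k}$. Therefore
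$$
\mathrm{eu}(U)=\pm\,\ep^n\prod_i\la_i!\,\prod_{i<j}\frac{\la_i+\la_j}{\la_i-\la_j}=\pm\,\ep^n\frac{n!}{g_\la}.
$$
As $U$ has rank $n$, we get $\mathrm{eu}(U+U^\vee)=e^n(n!/g_\la)^2$.
\end{proof}

\subsection{Intersection numbers}

\begin{proposition}\label{prop_numbers}
Let $S$ be a K3 surface or an abelian surface. Then
$$
\int\tau_{k_1}(\g_1)\cdots\tau_{k_m}(\g_m)\cap[\M_n]=2^{-n}\int_{\rm orb}O_{k_1}(\g_1)\cdots O_{k_m}(\g_m).
$$
\end{proposition}

\begin{proof}
Consider the product $\kappa=\prod_i\kappa_{k_i}$ on $\M_n\times S^m$, where $\kappa_{k_i}$ uses the $i$-th factor. Define an $S_n$-invariant class $\Theta\in H^*(S^n\times S^m)$ by
\begin{equation}\label{eq_Theta}
\pi_\natural\big(\kappa\cap[\M_n\times S^m]\big)=\Theta\cap[S^{(n)}\times S^m].
\end{equation}
Let $\Theta_{\rm orb}\in H^*(S^n\times S^m)$ be the identity component of $\prod_iO_{k_i}$. It suffices to show that $\Theta=2^{-n}\Theta_{\rm orb}$, and then to integrate against $\g_1\otimes\dots\otimes\g_m$.

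By Proposition~\ref{prop_univ} of the Appendix, $\Theta$ is given by one diagonal polynomial for both $S$ and $\mathbb A_{n+m}$. The same is true of $\Theta_{\rm orb}$. By Lemma~\ref{lem_test} we may therefore work on a component of $\mathbb A_{n+m}^{n+m}$. Suppose that $n_\alpha$ of the first $n$ letters have color $\alpha$, and that the last $m$ letters have colors $\beta_1,\dots,\beta_m$. The localized integral of $1$ over $(\C^2)^{(n_\alpha)}$ is $1/(n_\alpha!\,e_\alpha^{n_\alpha})$. So Theorem~\ref{th_loc} gives
$$
\Theta=\sum_{\la^\alpha\in\SP_{n_\alpha}}\ \prod_ie_{\beta_i}\ch_{2k_i}(V_{\beta_i})(\vec\la)\ \prod_\alpha\frac{2^{-\ell(\la^\alpha)}g_{\la^\alpha}^2}{n_\alpha!}.
$$
By \eqref{eq_trace}, \eqref{eq_eigen} and \eqref{eq_value}, this equals $2^{-n}\Theta_{\rm orb}$.
\end{proof}

\subsection{A finiteness property}

Put $A_T=H^*(BG)[\ep]=H^*_T(\M_n(\C^2))$.

\begin{proposition}\label{prop_finite}
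{\rm(1)} If $S$ is a K3 surface or an abelian surface, then $p^N\cap[\M_n]=0$ for large $N$.

{\rm(2)} The submodule $A_T\cap[\M_n]$ of $H^{\BM}_T(\M_n(\C^2))$ is finitely generated over $\Q[\ep]$, and $f\cap[\M_n]\mapsto(f(\la))_{\la\in\SP_n}$ is a well defined surjection from it onto $R_n^T(\C^2)$.
\end{proposition}

\begin{proof}
The $G$-equivariant Borel--Moore homology of $Q_n$ embeds in the $T_G$-equivariant one. The annihilator of $[Q_n]$ is a homogeneous ideal of functions on $\operatorname{Lie}T_G$, respectively on $\operatorname{Lie}T_G\times\C$. For the finiteness assertions it suffices to show that $[Q_n]$ vanishes after localization at each point $a\ne0$, respectively $(a,0)$.

Let $T'\subset T_G$ be the smallest subtorus whose Lie algebra contains $a$. Since $Q_n$ is a local complete intersection, its cotangent complex is a perfect obstruction theory with virtual class $[Q_n]$. We apply virtual localization \cite{GP} to the fixed locus $Q'$ of $T'$. It inverts only characters which are nontrivial on $T'$, and these do not vanish at $a$. So it suffices to show that the equivariant virtual class of $Q'$ is zero.

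Forgetting the form maps the obstruction sheaf of $Q_n$ to the relative $\mathcal Ext^2(\F,\F)$. A nonzero element $\zeta\in\operatorname{Lie}T'$ acts as an endomorphism of $\F$ over $Q'$. Let $\omega$ be the symplectic form of $S$, which is $T$-invariant for the plane. Then
$$
o\longmapsto\int_S\tr(\zeta\circ o)\wedge\omega
$$
is an invariant cosection of the obstruction sheaf restricted to $Q'$. In Darboux coordinates the obstruction space is $\kk/\operatorname{im}d\mu$, and the cosection is $o\mapsto\pm\tr(\zeta o)$. This is surjective, as the trace form on $\kk$ is nondegenerate. Being invariant, it is surjective on the $T'$-fixed part, which is the obstruction sheaf of $Q'$. A surjective cosection forces the virtual class to vanish \cite{KL}; for the equivariant class one applies this to the Borel approximations.

Finally suppose that $f\cap[\M_n(\C^2)]=0$. Apply Theorem~\ref{th_loc} to $ff'$ for all $f'\in A_T$. The evaluations at distinct $\la$ are distinct homomorphisms, hence linearly independent, and their coefficients are nonzero. So $f(\la)=0$ for all $\la\in\SP_n$. By \eqref{eq_eigen}, evaluation sends $\tau_k(1)$ to $O_k(1)$. Its image is $R_n^T(\C^2)$ by Lemma~\ref{lem_gen}.
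\end{proof}

\section{A decomposition theorem and twisted Heisenberg algebra}\label{sec_decomp}

\subsection{The perverse sheaf $\B_n$}

Let $S$ be any surface, and let $\omega_{\M_n}$ be the dualizing complex. Put
$$
\A_n=R\pi_*\omega_{\M_n}[-2n](-n),\qquad\PP^i_n={}^p\mathcal H^i(\A_n).
$$
The complex $\A_n$ is defined by Borel approximations of $[Q_n/G]$. It is bounded below, and its truncations are complexes of mixed Hodge modules \cite{Sa}. We have $H^i(S^{(n)},\A_n)=H^{\BM}_{2n-i}(\M_n)$. The class $p$ induces maps $\PP_n^i\to\PP_n^{i+4}$, and we put
$$
\B_n=\ker\big(p:\PP_n^0\to\PP_n^4\big).
$$
Let $\nu_\la:S^{(\la)}\to S^{(n)}$ be the finite map which counts the points of the factor $S^{(m_r)}$ with multiplicity $r$.

\begin{theorem}\label{th_decomp}
{\rm(1)} The complex $\A_n$ is pure of weight zero, $\PP^i_n=0$ unless $i\in4\Z_{\ge0}$, and $p$ is injective on $\PP_n^i$ for $i>0$.

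{\rm(2)} There is an isomorphism
$$
\B_n\cong\bigoplus_{\la\in\OP_n}\nu_{\la*}\Q_{S^{(\la)}}[2\ell(\la)].
$$
It is canonical once we choose, for each odd $r$, a generator of a one-dimensional vector space $M_r$ which does not depend on $S$.

{\rm(3)} The homology $H^{\BM}_*(\M_n(\C^2))$ is concentrated in even degrees.
\end{theorem}

We begin the proof with the nilpotent locus.

\subsection{The homology of $\mathfrak L_n$}

Put $H^i=H^{\BM}_{2n-i}(\mathfrak L_n)(-n)$ and $H=\bigoplus_iH^i$.

\begin{lemma}\label{lem_nilp}
The space $H^i$ is pure of weight $i$, and it is zero unless $i\in4\Z_{\ge0}$. The operator $p$ is injective on $H^i$ for $i>0$. Its kernel on $H^0$ has dimension $|\SP_n|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_strata}, the stratum $\la$ contributes $H^*(BG_\la)$. This is the polynomial ring on the Pontryagin classes of the $W_r$. The degrees are even, so the long exact sequences of the stratification break up, and $H$ has a filtration with these rings as its graded pieces. On the piece $\la$ the class $p$ acts by $\sum_rr\,p_1(W_r)$. If $\la$ is not strict this is a nonzero element of a domain. If $\la$ is strict the piece is $\Q$, in degree zero. This proves everything except that the kernel has dimension at least $|\SP_n|$.

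The same stratification shows that the $T$-equivariant homology $H_T$ is finitely generated over $A_T$ and free over $\Q[\ep]$, with $H_T/\ep H_T=H$. The characteristic polynomial of $X$ maps $\M_n(\C^2)$ to $\C^n$, with zero fiber $\mathfrak L_n$. Let $z\in H_T$ be the refined pullback of $[\M_n]$ to this fiber. The module $A_Tz$ is a quotient of $A_T\cap[\M_n]$, so it is finitely generated over $\Q[\ep]$ by Proposition~\ref{prop_finite}. The pushforward of $z$ to $\M_n$ is $\pm n!\,\ep^n[\M_n]$. So, by the same proposition, $A_Tz$ has rank at least $|\SP_n|$.

Let $E\subset H_T$ be the saturation of $A_Tz$ with respect to $\ep$. It has the same annihilator in $A_T$, so it too is finitely generated over $\Q[\ep]$. Then $E/\ep E$ is a finite-dimensional graded submodule of $H$, of dimension at least $|\SP_n|$. The operator $p$ is nilpotent on it. Since $p$ is injective in positive degrees, $E/\ep E$ lies in the kernel of $p$ on $H^0$.
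\end{proof}

\subsection{Proof of Theorem~\ref{th_decomp}}

First let $S=\C^2$. Stratify $S^{(n)}$ by the multiplicities of the points. By factorization and translation invariance, $\A_n$ is locally a product along each stratum. So the $\PP_n^i$ and all their subquotients are constructible for this stratification. They are also $T$-equivariant.

Put $L=(0\times\C)^{(n)}$ and $L'=(\C\times0)^{(n)}$. These are the two sets attracted to the unique $T$-fixed point as the parameter tends to $0$ or $\infty$. For a $T$-equivariant complex $\mathcal K$, Braden's theorem \cite{Br} gives
$$
h(\mathcal K):=R\Gamma_L(S^{(n)},\mathcal K)\cong R\Gamma_c(L',\mathcal K).
$$
The left side preserves lower bounds on weights and the right side preserves upper bounds, so $h$ preserves purity and weight. A stratum of dimension $2\ell$ meets $L$ and $L'$ in dimension $\ell$. If $\mathcal K$ is perverse and constructible for the stratification, the right side therefore lies in degrees $\le0$, and dually the left side lies in degrees $\ge0$. So $h$ is exact on such perverse sheaves. By base change $h(\A_n)$ computes the homology of $\mathfrak L_n$, and hence
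$$
h(\PP_n^i)=H^i.
$$
A subquotient of $\PP_n^i$ supported on the small diagonal $\C^2$ is constant there, of the form $M\otimes\Q[2]$, and $h$ sends it to $M$. In particular $h$ does not kill it unless it is zero.

We prove (1) by induction on $n$. Off the small diagonal, $\A_n$ is \'etale locally $\A_{n'}\boxtimes\A_{n''}$ with $n',n''<n$, and $p=p\otimes1+1\otimes p$. So purity and the vanishing statement hold there. Consider a subobject of $\bigoplus_{i+j=d}\PP^i_{n'}\boxtimes\PP^j_{n''}$ which is killed by $p$. Its component with the largest $i$ is killed by $p\otimes1$, so that $i=0$. By symmetry $j=0$. Hence $p$ is injective in positive degrees off the small diagonal, and
\begin{equation}\label{eq_fact}
\B_n\ \text{ pulls back to }\ \B_{n'}\boxtimes\B_{n''}\ \text{ on the locus of disjoint cycles.}
\end{equation}
Thus the following perverse sheaves are supported on the small diagonal: $\operatorname{Gr}^W_j\PP_n^i$ for $j\ne i$, $\PP^i_n$ for $i\notin4\Z_{\ge0}$, and the kernel of $p$ on $\PP_n^i$ for $i>0$. By Lemma~\ref{lem_nilp}, $h$ kills each of them, so they vanish. This proves (1) for the plane. The statement is \'etale local, so (1) and \eqref{eq_fact} hold for every surface.

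By purity, $\B_n$ is semisimple. The summand of $\B_r$ supported on the small diagonal is $\mathcal M_r[2]$ for a local system $\mathcal M_r$ on $S$. Let $M_r$ be its fiber for the plane. A holomorphic chart at a point of $S$ identifies the fiber of $\mathcal M_r$ with $M_r$. Any two charts are joined by a path of charts, so the identification does not depend on the chart, and $\mathcal M_r$ is canonically constant.

By \eqref{eq_fact}, the summand of $\B_n$ whose support is the closure of the stratum $\la$ is the intersection complex of the local system $\bigotimes_iM_{\la_i}$. The monodromy permutes the factors belonging to equal parts, without signs, because all shifts are even. This intersection complex is the part of the direct image of $\bigotimes_iM_{\la_i}\otimes\Q[2\ell(\la)]$ from $S^{\ell(\la)}$ which is invariant under $\prod_rS_{m_r}$. For the plane, $h$ sends it to $\bigotimes_r\operatorname{Sym}^{m_r}M_r$. Now Lemma~\ref{lem_nilp} and Euler's identity give
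$$
\prod_{r\ge1}(1-q^r)^{-\dim M_r}=\sum_n\dim h(\B_n)\,q^n=\sum_n|\SP_n|\,q^n=\prod_{r\ \mathrm{odd}}(1-q^r)^{-1}.
$$
So $M_r$ is one-dimensional for $r$ odd and is zero for $r$ even. This proves (2).

The same argument applies to $\bigoplus_i\PP_n^i$. It shows that each $\PP_n^i$ is a direct summand of a sum of direct images of sheaves $\Q_{S^\ell}[2\ell]$ under finite maps. For the plane these have cohomology in even degrees only, which proves (3). \qed

\subsection{The twisted Fock space}

By purity and the decomposition theorem \cite{Sa}, each truncation of $\A_n$ splits as the sum of the $\PP_n^i[-i]$. So the canonical map $\B_n\subset\PP_n^0\to\A_n$ is injective on cohomology.

\begin{definition}
We put $\HH_n^j(S)=H^{j-2n}(S^{(n)},\B_n)\subset H^{\BM}_{4n-j}(\M_n)$ and $\HH_n(S)=\bigoplus_j\HH_n^j(S)$.
\end{definition}

Theorem~\ref{th_decomp}(2) gives an isomorphism of graded vector spaces
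\begin{equation}\label{eq_additive}
\Phi':\HH_n(S)\ \cong\ \bigoplus_{\la\in\OP_n}H^{*-2a(\la)}(S^{(\la)}).
\end{equation}

\begin{corollary}\label{cor_torsion}
A class in $H^{\BM}_*(\M_n)$ which is killed by a power of $p$ lies in $\HH_n(S)$.
\end{corollary}

\begin{proof}
By semisimplicity, $p$ is split injective on $\PP_n^i$ for $i>0$ and on a complement to $\B_n$ in $\PP_n^0$. Suppose that $\alpha\notin\HH_n(S)$. Then $p$ sends the leading term of $\alpha$ in the perverse filtration to a nonzero element. By induction, $p^N\cap\alpha$ has a nonzero leading term for all $N$.
\end{proof}

For $r$ odd, let $\mathrm{add}:S\times S^{(n)}\to S^{(n+r)}$ be the finite map $(x,D)\mapsto rx+D$. Where $x$ is disjoint from $D$, \eqref{eq_fact} exhibits $\Q_S[2]\boxtimes\B_n$ as a direct summand of the pullback of $\B_{n+r}$. By adjunction this gives morphisms
$$
\mathrm{add}_*\big(\Q_S[2]\boxtimes\B_n\big)\ \rightleftarrows\ \B_{n+r}
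$$
at the generic point of each support. They extend uniquely, because both sides are sums of intersection complexes. For $\g\in H^*(S)$, let $a_r(\g)$ be $r/2$ times the first map applied to $\g\otimes(\cdot)$. For $\eta\in H^*(S)^*$, let $a_{-r}(\eta)$ be the second map followed by $\eta\otimes1$. This is the normalization of \cite{W}.

\begin{theorem}\label{th_heis}
For every surface $S$, formula \eqref{eq_goettsche} holds. The operators on $\bigoplus_n\HH_n(S)$ satisfy
$$
[a_{-r}(\eta),a_s(\g)]=\tfrac r2\,\delta_{rs}\langle\eta,\g\rangle,\qquad[a_r(\g),a_s(\g')]=0,\qquad[a_{-r}(\eta),a_{-s}(\eta')]=0
$$
for odd $r,s>0$, where the brackets are supercommutators, and this representation is irreducible. For projective $S$ its complexification is isomorphic to Wang's space $\F^-(S)$.
\end{theorem}

\begin{proof}
By \eqref{eq_additive}, $\bigoplus_n\HH_n(S)$ is the supersymmetric algebra on one copy of $H^*(S)[-2(r-1)]$ for each odd $r$. This gives \eqref{eq_goettsche}. On the summand $\la$, the two morphisms above are the transfer and the pullback for $S\times S^{(\la)}\to S^{(\la\cup(r))}$. So $a_r(\g)$ is $r/2$ times multiplication by the $r$-th copy of $\g$, and $a_{-r}(\eta)$ is the corresponding superderivation. The relations and the irreducibility follow. The last assertion follows from \cite[Theorems 5.2 and 5.3]{W}.
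\end{proof}

\begin{remark}
Let a finite group $\Gamma$ act on a projective surface $X$, and let $S\to X/\Gamma$ be a resolution for which the McKay correspondence gives $K_\Gamma(X)\otimes\C\cong H^*(S,\C)$. Then Theorem~\ref{th_heis} identifies $\bigoplus_n\HH_n(S)\otimes\C$ with the space $\F^-_\Gamma(X)$ of \cite{W}. Thus $\M_n(S)$ plays for the spin covers of wreath products the role that $S^{[n]}$ plays for the wreath products themselves.
\end{remark}

\section{The ring structure on $\HH_n(S)$}\label{sec_ring}

\subsection{The ring isomorphism}

\begin{theorem}\label{th_ring}
Let $S$ be a K3 surface, an abelian surface or the plane.

{\rm(1)} We have $\HH_n(S)=H^*(\M_n)\cap[\M_n]$. Thus $\HH_n(S)$ is the ring $H^*(\M_n)/\operatorname{Ann}[\M_n]$.

{\rm(2)} There is a unique isomorphism of graded rings $\Phi:\HH_n(S)\to R_n(S)$ with
$$
\Phi\big(\tau_k(\g)\cap[\M_n]\big)=O_k(\g)\quad\text{for all $k$ and $\g$}.
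$$
For projective $S$ it satisfies $\int\alpha=2^{-n}\int_{\rm orb}\Phi(\alpha)$.

{\rm(3)} The generators of the $M_r$ can be chosen, independently of $S$, so that $\Phi$ coincides with the isomorphism $\Phi'$ of \eqref{eq_additive}. In particular $\Phi$ carries the Heisenberg operators to the operators which add or remove an odd cycle.
\end{theorem}

\begin{proof}[Proof of (1) and (2)]
Let $S$ be projective. Let $\mathcal R\subset H^*(\M_n)/\operatorname{Ann}[\M_n]$ be the subring generated by the $\tau_k(\g)$. By Proposition~\ref{prop_finite} and Corollary~\ref{cor_torsion},
\begin{equation}\label{eq_chain}
\mathcal R\subset H^*(\M_n)\cap[\M_n]\subset\HH_n(S).
\end{equation}
Suppose that a noncommutative polynomial in the $\tau_k(\g)$ kills $[\M_n]$. By Proposition~\ref{prop_numbers}, the same polynomial in the $O_k(\g)$ is orthogonal to all monomials in the $O_k(\g)$. These span $R_n(S)$ by Lemma~\ref{lem_gen}, and the pairing is nondegenerate, so that polynomial is zero. We obtain a surjective homomorphism $\mathcal R\to R_n(S)$. But $\HH_n(S)$ and $R_n(S)$ have the same dimension, by \eqref{eq_sectors} and \eqref{eq_additive}. So the homomorphism is bijective, and both inclusions in \eqref{eq_chain} are equalities. The formula for the integral is Proposition~\ref{prop_numbers}.

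Now let $S=\C^2$. By Theorem~\ref{th_decomp}(3), $H_T^{\BM}(\M_n)$ is free over $\Q[\ep]$ and reduces to $H^{\BM}_*(\M_n)$ modulo $\ep$. Put $\mathcal R_T=A_T\cap[\M_n]$, and let $E$ be its saturation. As in Lemma~\ref{lem_nilp}, $E/\ep E$ is a finite-dimensional graded submodule of $H^{\BM}_*(\M_n)$. By Corollary~\ref{cor_torsion} it lies in $\HH_n(\C^2)$. By Proposition~\ref{prop_finite}, $\mathcal R_T$ surjects onto $R_n^T(\C^2)$. Writing $P$ for Poincar\'e series, we get the coefficientwise inequalities
$$
P(R_n^T(\C^2))\le P(\mathcal R_T)\le P(E)=\frac{P(E/\ep E)}{1-v^2}\le\frac{P(\HH_n(\C^2))}{1-v^2}=P(R_n^T(\C^2)).
$$
Hence $E=\mathcal R_T\cong R_n^T(\C^2)$ and $E/\ep E=\HH_n(\C^2)$. Reduction modulo $\ep$ gives (1) and (2).
\end{proof}

The last argument also proves the following spin analog of \cite{LS1,Va}.

\begin{corollary}
The ring $H^*_T(\M_n(\C^2))/\operatorname{Ann}[\M_n]$ is isomorphic to $R_n^T(\C^2)$. Its specialization at $\ep=1$ is the even center $\mathcal Z_n$ of the spin symmetric group algebra, and its specialization at $\ep=0$ is $\operatorname{gr}\mathcal Z_n$.
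\end{corollary}

\subsection{Compatibility with the Heisenberg algebra}

It remains to prove Theorem~\ref{th_ring}(3). For $r$ odd, $M_r$ is the part of degree $2r-2$ of $\HH_r(\C^2)$. We choose the generator which $\Phi$ sends to the sum of the lifted $r$-cycles.

Let $f=\tau_{k_1}(\g_1)\cdots\tau_{k_m}(\g_m)$ have weight $d=2\sum k_i$. Let $I\subset S^{(n)}\times S^m$ be the locus where all $m$ points lie in the support of the cycle. The class $\kappa=\prod\kappa_{k_i}$ has degree $2d+4m$. By means of localized Chern characters, it lifts to cohomology with supports over $I$. For $\la\in\OP_n$ of length $\ell$, put $I_\la=S^{(\la)}\times_{S^{(n)}}I$. This is finite over $S^{(\la)}$, of complex dimension $2\ell$.

\medskip
\noindent\emph{Step 1: $\Phi'(f\cap[\M_n])-\Phi(f\cap[\M_n])$ lies in $R_n^{<d}$.}

The class $\kappa\cap[\M_n\times S^m]$ lies in $H^{\BM}_{4n-2d}(\M_n\times_{S^{(n)}}I)$. Choose a retraction $\A_n\to\B_n$, project to the summand $\la$, and apply the $!$-pullback to $I$. This produces a class
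$$
y_\la\in H^{\BM}_{4\ell+2(a(\la)-d)}(I_\la).
$$
The component $\la$ of $f\cap[\M_n]$ is the pushforward to $S^{(\la)}$ of $(\g_1\otimes\dots\otimes\g_m)\cap y_\la$. If $a(\la)>d$, then $y_\la=0$ for dimension reasons. The component $\la$ of $\prod O_{k_i}(\g_i)$ vanishes as well.

If $a(\la)=d$, then $y_\la$ is a combination of irreducible components of $I_\la$. We compute the multiplicities over disjoint balls $U_1,\dots,U_\ell$ centered at the points of a general cycle of type $\la$. The sheets of $I_\la$ there are indexed by the maps $\phi:\{1,\dots,m\}\to\{1,\dots,\ell\}$. Restrict the $i$-th point to $U_{\phi(i)}$ and push forward along these points. By factorization we obtain the exterior product over $j$ of the classes
$$
\prod_{\phi(i)=j}\ch_{2k_i}(V)\cap[\M_{\la_j}(U_j)].
$$
These are restricted from the plane, so they come from $\B_{\la_j}$ by part (1), and the choice of retraction does not matter. By part (2) and our normalization, the multiplicity of the sheet $\phi$ is
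\begin{equation}\label{eq_mult}
\prod_{j=1}^\ell\Big(\text{coefficient of a lifted $\la_j$-cycle in }\prod_{\phi(i)=j}O_{k_i}(1)\in R_{\la_j}(\C^2)\Big).
\end{equation}

The same rule holds on the orbifold side. A term of $\prod O_{k_i}(\g_i)$ in a sector $g$ of age $d$ is a minimal factorization of $g$ into $d$ transpositions. So no diagonal class and no class $e$ appears, and the letters used by each factor $O_{k_i}(\g_i)$ lie in one cycle $\phi(i)$ of $g$, on which $\g_i$ is placed. Factors belonging to different cycles are even elements of $\TT_n$ with disjoint letters, so they commute there. The terms with a given $\phi$ therefore add up to \eqref{eq_mult}. This proves Step~1.

\medskip
By Lemma~\ref{lem_gen}, Step~1 says that $\Phi'\Phi^{-1}$ preserves the filtration $R_n^{\le d}$ and induces the identity on its graded pieces. For the plane the degree is twice the age, so $\Phi'=\Phi$. From now on let $S$ be projective.

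\medskip
\noindent\emph{Step 2: if $\alpha$ lies in the summand $\la$ of $\HH_n(S)$ and $d<a(\la)$, then $\int f\cap\alpha=0$.}

By adjunction and base change, the morphism $\nu_{\la*}\Q[2\ell]\to\A_n$ is a class
$$
z_\la\in H^{\BM}_{2n+2\ell}(\M_n\times_{S^{(n)}}S^{(\la)}),
$$
and $\alpha$ is the pushforward of $\beta\cap z_\la$ for some $\beta\in H^*(S^{(\la)})$. Cap $z_\la\times[S^m]$ with $\kappa$, and apply $\pi_\natural$ after base change to $I_\la$. The result lies in $H^{\BM}_{4\ell+2(a(\la)-d)}(I_\la)$, which is zero. The number $\int f\cap\alpha$ is the degree of its cap product with $\beta$ and the $\g_i$. This proves Step~2.

\medskip
Let $\alpha$ lie in the summand $\la$. By Step~2, part (2) and Lemma~\ref{lem_gen}, $\Phi(\alpha)$ is orthogonal to $R_n^{<a(\la)}$. So is $\Phi'(\alpha)$, which lies in the sector $\la$. By Step~1 their difference lies in $R_n^{<a(\la)}$. The pairing on this subspace is nondegenerate, so $\Phi(\alpha)=\Phi'(\alpha)$. \qed

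\section{Appendix: Universality}

Fix $n$, $\theta$ and $k_1,\dots,k_m$. The constructions of Sect.~\ref{sec_stack} apply to a smooth quasi-projective family of surfaces $\mathcal S\to Y$ over a smooth variety. So \eqref{eq_Theta} defines a class $\Theta$ on the fiber power $\mathcal S_Y^{n+m}$. The following statement is in the spirit of \cite{EGL,Re}, but it is not covered by their results.

\begin{proposition}\label{prop_univ}
Given finitely many such families, there is one rational polynomial in the diagonals and the Chern classes of the relative tangent bundles which represents $\Theta$ for each of them.
\end{proposition}

In Proposition~\ref{prop_numbers} we apply this to $S$ and to the Borel approximation $\bigsqcup_\alpha\operatorname{Tot}(\mathcal O_\alpha(1)\oplus\mathcal O_\alpha(-1))$ of $\mathbb A_s$ over a product of large projective spaces. In both cases $c_1=0$.

\begin{proof}
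Consider a family $\mathcal S\to Y$ with sections $x_1,\dots,x_{n+m}$. Let $Z(Y)$ be the fiber product of the relative stack $Z_n$ with $Y$ along $x_1+\dots+x_n$. It is proper over $Y$, and smooth over the locus $Y^\circ$ where $x_1,\dots,x_n$ are distinct. Call the pointed family \emph{good} if $Y^\circ$ is dense and the complement of $Z(Y^\circ)$ has smaller dimension than $Z(Y^\circ)$. In that case let $\vartheta(Y)\in CH^*(Y)_\Q$ be the pushforward of
$$
\chi^{-1}\,\mathrm{eu}(T_\rho)\prod_{i=1}^mx_{n+i}^*\kappa_{k_i}\cap\big[\,\overline{Z(Y^\circ)}\,\big].
$$
This class has three properties.
\begin{enumerate}
\item[(a)] The tautological pointed family over a fiber power $\mathcal S_Y^{n+m}$ is good, by Lemma~\ref{lem_strata} and the finiteness of $S^n\to S^{(n)}$, and its class is $\Theta$. Its pullback along a smooth map is also good.
\item[(b)] The class $\vartheta$ commutes with pullback along any map $Y'\to Y$ of smooth varieties for which both families are good. Indeed, the refined pullback of the cycle is a cycle of top dimension on $Z(Y')$, so it is determined over $Y'^{\circ}$.
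\item[(c)] Goodness and the class $\vartheta$ depend only on the formal completion of $\mathcal S$ along the union $\Sigma$ of the sections, since all the sheaves involved are supported on $\Sigma$.
\end{enumerate}

We now construct a universal example. Let $P$ be the affine variety of pairs $(\eta,y)$, where $\eta$ is an idempotent $N\times N$ matrix of rank two and $y\in\C^N$. Let $\mathcal D=\operatorname{im}\eta$. Then $T_P=\mathcal D\oplus\mathcal E$, where $\mathcal E$ is the sum of $\ker\eta$ and the tangent bundle of the variety of idempotents. Choose a finite-dimensional space $W$ of sections of $\mathcal E$ which surjects onto the $1$-jets at any $n+m$ distinct points of $P$. The variety
$$
\mathcal U=\{(s,x)\in W\times P\mid s(x)=0,\ ds_x\text{ is surjective}\}
$$
is a smooth family of surfaces over $W$. Put $\mathcal Y=\mathcal U_W^{n+m}$, and stratify it by the pattern of coincidences among the points. A stratum with $j$ distinct points is open in a vector bundle over an open subset of $P^j$, and its closure is a diagonal. As $P$ is an affine bundle over a Grassmannian, $CH^*(P^j)$ is generated by the Chern classes of the copies of $\mathcal D$. By the localization sequence, $\vartheta(\mathcal Y)$ is a polynomial in these Chern classes and the diagonals.

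Now take one of the given families. By Jouanolou's device there is an affine variety $Y'$ which is an affine-space bundle over $\mathcal S_Y^{n+m}$. Pullback to $Y'$ is an isomorphism on cohomology. Over $Y'$ we have a good pointed family. The scheme $\Sigma$ is finite over $Y'$, hence affine. Let $\widehat{\mathcal S}$ be the formal completion of the family along $\Sigma$.

For large $N$ we can embed $\widehat{\mathcal S}$ in the completion of $\C^N\times Y'$. Its relative tangent bundle is then a subbundle of the trivial bundle $\C^N$, and it has a complement because $\Sigma$ is affine. The resulting idempotent embeds $\widehat{\mathcal S}$ in the completion of $P\times Y'$ along $\Sigma$. Under this embedding $\mathcal D$ restricts to the relative tangent bundle, and $\mathcal E$ restricts to the normal bundle. Lift the isomorphism between $\mathcal E^\vee$ and the conormal bundle to a map from $\mathcal E^\vee$ to the ideal of $\widehat{\mathcal S}$. By Nakayama's lemma, $\widehat{\mathcal S}$ is the zero locus of this formal section of $\mathcal E$.

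Choose a section $s$ of $\mathcal E$ on $P\times Y'$ which agrees with the formal one modulo the square of the ideal of $\Sigma$. After enlarging $W$, we may assume that $s\in W\otimes\mathcal O(Y')$. Then $s$ and the marked sections define a map $u:Y'\to\mathcal Y$. In $u^*\mathcal U$ and in $\widehat{\mathcal S}$, the scheme $\Sigma$ has the same first-order neighborhood. Both completions are affine and formally smooth over $Y'$, so this identification lifts to maps in both directions between their rings. These maps are surjective, and therefore are isomorphisms, since the rings are Noetherian.

By (a), (b) and (c), the pullback of $\Theta$ to $Y'$ is $u^*\vartheta(\mathcal Y)$. The map $u$ pulls the diagonals back to the diagonals, and the copies of $\mathcal D$ back to the relative tangent bundles. One choice of $N$ and $W$ serves for finitely many families, and the proposition follows.
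\end{proof}

\end{document}
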